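\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Distance-regular graphs, pseudo primitive idempotents,
and the cutoff phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with valency $k\ge3$,
diameter $D\ge3$ and second largest eigenvalue $\theta_1$. A sequence
of random walks has {\it cutoff} when the distance to equilibrium
falls from nearly $1$ to nearly $0$ in a negligible fraction of the
mixing time. For the classical families of distance-regular graphs,
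cutoff has been established by explicit computation. We settle the
question for arbitrary sequences of distance-regular graphs, by proving
the equivalence of the following: (i) $D\to\infty$; (ii) the
continuous-time random walk has cutoff in total variation; (iii) it has
cutoff in separation. Under these conditions the discrete-time simple
random walk also has cutoff, without any added laziness. We express the
cutoff times in terms of the intersection numbers, with relative error
$O(1/\sqrt{\log D})$. The main step is the inequality
$(1-\theta_1/k)\tau\ge(\frac12-o(1))\log D$, where $\tau$ is the cutoff
time in total variation. The coefficient $\frac12$ is best possible. The
proofs are partly phrased in terms of the pseudo primitive idempotents of Terwilliger and Weng, and
require no classification.
\end{abstract}

\section{Introduction}\label{s1}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, valency
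$k\ge3$, diameter $D\ge3$, adjacency matrix $A$ and eigenvalues
$k=\theta_0>\theta_1>\cdots>\theta_D$ (definitions are collected in
Section~\ref{s2}). Our results concern the random walk on $\Gamma$, and
we begin with some notation. Put $n=|X|$ and $P=A/k$, and fix $x\in X$.
The {\it continuous-time walk} starts at $x$ and has transition matrices
$H_t=e^{-t(I-P)}$. Its distances from equilibrium in {\it total
variation} and in {\it separation} are
\[
d(t)=\frac12\sum_{y\in X}\Bigl|H_t(x,y)-\frac1n\Bigr|,\qquad
s(t)=\max_{y\in X}\bigl(1-nH_t(x,y)\bigr).
\]
The {\it discrete-time walk} has transition matrices $P^t$
$(t=0,1,2,\ldots)$, and for this walk we put
\[
\hat d(t)=\frac12\sum_{y\in X}|P^t(x,y)-\pi_t(y)|.
\]
Here $\pi_t$ is the uniform distribution on $X$ if $\Gamma$ is not
bipartite. If $\Gamma$ is bipartite, $\pi_t$ is uniform on the color
class occupied at time $t$. For $0<\varepsilon<1$ let
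$t_{\rm tv}(\varepsilon)$, $t_{\rm sep}(\varepsilon)$,
$t_{\rm disc}(\varepsilon)$ be the first times at which $d$, $s$,
$\hat d$ respectively are at most $\varepsilon$. A sequence of graphs has
{\it cutoff}, in any of these three senses, if the corresponding times
satisfy $t(\varepsilon)/t(\varepsilon')\to1$ for all
$\varepsilon,\varepsilon'\in(0,1)$.

\medskip\noindent
Several of the first examples of cutoff are walks on distance-regular
graphs, namely the Johnson graphs \cite{DSh}, the hypercubes \cite{DGM}
and the Grassmann graphs \cite{DA}. Belsley \cite{Bel} treated the
infinite families known at the time, and Hora \cite{Hora} gave sufficient
conditions on the spectrum. It is natural to ask whether cutoff holds for
{\it all} distance-regular graphs of growing diameter, other than the
polygons. This question goes back at least to the discussion by Diaconis
and Saloff-Coste in \cite[Section~7]{DSC}. A check of the known examples
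cannot answer it, since distance-regular graphs are not classified and
new families of unbounded diameter continue to appear \cite{vDK,QXGK}.

The closest general results are those of \cite{DSC} for separation and of
Ding, Lubetzky and Peres \cite{DLP} for total variation. They show that
continuous-time birth and death chains have cutoff exactly when the
product of the spectral gap and the mixing time tends to infinity. The
distance from $x$ is such a chain. However, the polygons fail the product
condition, and to our knowledge it has not been established for
distance-regular graphs of valency at least $3$. Our first theorem answers
the question.

\begin{thm}\label{t1}
Consider any sequence of distance-regular graphs, each with valency at
least $3$ and diameter at least $3$. Conditions (i)--(iii) below are
equivalent.
\begin{enumerate}
\item[(i)] The diameter tends to infinity.
\item[(ii)] The continuous-time walk has cutoff in total variation.
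\item[(iii)] The continuous-time walk has cutoff in separation.
\end{enumerate}
When (i)--(iii) hold, the discrete-time walk has cutoff as well.
\end{thm}

\noindent
Our second theorem says when the cutoff occurs. Let $k_i$ be the number
of vertices at distance $i$ from $x$, and put $n_i=k_0+\cdots+k_i$. Let
$r$ be the least index such that $n_r>n/2$. In terms of the intersection
numbers $b_i$ and the eigenvalues, define
\[
\tau=\sum_{i=0}^{r-1}\frac{k\,n_i}{k_ib_i},\qquad
\sigma=\sum_{j=1}^{D}\frac{k}{k-\theta_j},\qquad
\lambda=1-\frac{\theta_1}{k}.
\]

\begin{thm}\label{t2}
For $0<\varepsilon<1$ there is a constant $C_\varepsilon$, depending only
on $\varepsilon$, such that each of
\[
\frac{t_{\rm tv}(\varepsilon)}{\tau},\qquad
\frac{t_{\rm disc}(\varepsilon)}{\tau},\qquad
\frac{t_{\rm sep}(\varepsilon)}{\sigma}
\]
differs from $1$ by at most $C_\varepsilon/\sqrt{\log D}$.
\end{thm}

\noindent
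Both theorems rest on the following quantitative form of the product
condition.

\begin{thm}\label{t3}
We have
\[
D\le C\,\lambda\tau\,e^{2\lambda\tau},
\]
where $C=2\cdot10^8$. If $\Gamma$ contains an induced quadrangle, then one
may take $C=15$.
\end{thm}

\noindent
Theorem~\ref{t3} gives $\lambda\tau\ge\frac12\log D-\frac12\log\log
D-O(1)$. The leading term is best possible: the hypercube has
$\lambda=2/D$ and $t_{\rm tv}(\varepsilon)\sim\frac14D\log D$ \cite{DGM},
so there $\lambda\tau\sim\frac12\log D$.

\medskip\noindent
Some of our steps use the language of the paper \cite{TW} of Terwilliger and Weng. For a
scalar $\theta$ which need not be an eigenvalue, they solve the equation
$AY=\theta Y$ in the Bose-Mesner algebra up to a multiple of the last
distance matrix. They then apply the solution, called a pseudo primitive
idempotent, to vectors supported on the neighbors of a vertex. We use three
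kinds of $\theta$. The values $\theta>k$ give the laws of the hitting
times and the function $s(t)$. The ordinary primitive idempotent, at $\theta=\theta_1$, is used for
Theorem~\ref{t3}. Here the computation on the neighbors of a vertex suffices
when $\Gamma$ has an induced quadrangle, and in general we replace the
neighbors by the position of the walk at a suitable time. The value
$\theta=-\theta_D$ controls the parity of the discrete-time walk.

\medskip\noindent
Section~\ref{s2} contains background material, and Section~\ref{s3} relates
pseudo primitive idempotents to the walk. Section~\ref{s4} treats the
local eigenvalues and Section~\ref{s5} the growth of the subconstituents.
Theorems~\ref{t3}, \ref{t2}, \ref{t1} are proved in Sections~\ref{s6},
\ref{s7}, \ref{s8} respectively.

\section{Preliminaries}\label{s2}

Here we fix notation and state the results which we use without proof.
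General references are \cite{BCN,DKT}.

Let $\Gamma$ be a finite connected simple graph with distance function
$\partial$ and diameter $D$, and write
$\Gamma_i(y)=\{z\mid\partial(y,z)=i\}$. The graph is {\it
distance-regular} if there are numbers $c_i,a_i,b_i$ such that every
$z\in\Gamma_i(y)$ has exactly $c_i$, $a_i$, $b_i$ neighbors in
$\Gamma_{i-1}(y)$, $\Gamma_i(y)$, $\Gamma_{i+1}(y)$ respectively. From now
on $\Gamma$ is distance-regular with $k=b_0\ge3$ and $D\ge3$. The sets
$\Gamma_i(x)$ are the {\it subconstituents}, and we write
$B_i=\Gamma_0(x)\cup\cdots\cup\Gamma_i(x)$, so that $|B_i|=n_i$.

By \cite[Section~4.1]{BCN}, the $b_i$ are nonincreasing, the $c_i$ are
nondecreasing, and
\begin{equation}\label{e:basic}
k_ib_i=k_{i+1}c_{i+1}\quad(0\le i<D),\qquad\quad c_i\le b_j\quad(i+j\le D).
\end{equation}
Hence $k_i\le k_{D-i}$ and $n_i\le n/2$ for $i<D/2$. Therefore $r\ge D/2$.
Put
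\[
\delta_i=\frac{k\,n_i}{k_ib_i}\quad(0\le i<D),\qquad
\tau_i=\delta_0+\cdots+\delta_{i-1}\quad(0\le i\le D),
\]
so that $\tau=\tau_r$. With $\delta_{-1}=0$, (\ref{e:basic}) gives
\begin{equation}\label{e:delta}
b_i\delta_i=k+c_i\delta_{i-1}\qquad(0\le i<D).
\end{equation}
By induction $1=\delta_0\le\delta_1\le\cdots\le\delta_{D-1}$. Thus
$\tau\ge(r-i)\delta_i$ for $i<r$, and in particular
\begin{equation}\label{e:tau}
\tau\ge D/2,\qquad\qquad \delta_i\le3\tau/D\quad(0\le i\le D/6).
\end{equation}

Let $A_i$ be the $01$-matrix of the relation $\partial(y,z)=i$. The
matrices $A_0,\ldots,A_D$ form a basis for the algebra $\mathbf M$
generated by $A$, the {\it Bose-Mesner algebra}. Define polynomials
$u_i(\theta)$ of degree $i$ by $u_0=1$ and
\begin{equation}\label{e:rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(0\le i<D),
\end{equation}
where $c_0=0$. Note that $u_i(k)=1$. Multiplying (\ref{e:rec}) by $k_i$ and
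summing, we get
\begin{equation}\label{e:sum}
k_ib_i(u_i-u_{i+1})=(k-\theta)\sum_{h=0}^ik_hu_h\qquad(0\le i<D).
\end{equation}
Let $\theta$ be an eigenvalue with multiplicity $m$, and let $E$ be the
orthogonal projection onto its eigenspace. By \cite[Section~4.1]{BCN},
\begin{equation}\label{e:biggs}
E=\frac mn\sum_{i=0}^Du_i(\theta)A_i,\qquad\quad
\sum_{i=0}^Dk_iu_i(\theta)^2=\frac nm .
\end{equation}
Moreover $\sum_ik_iu_i(\theta)=0$ if $\theta\ne k$, and the sequence
$u_i(\theta_1)$ has exactly one sign change. By this and (\ref{e:sum}),
\begin{equation}\label{e:dec}
1=u_0(\theta_1)>u_1(\theta_1)>\cdots>u_D(\theta_1),\qquad u_D(\theta_1)<0.
\end{equation}
We write $\lambda_j=1-\theta_j/k$, so that $\lambda=\lambda_1$.

\begin{thm}\label{t:iv}{\rm\cite{Iv}, \cite[Section~5.9]{BCN}}
Suppose $2\le q\le j\le D-1$ and
\[
(c_{q-1},a_{q-1},b_{q-1})\ne(c_q,a_q,b_q)=(c_j,a_j,b_j).
\]
Then $j\le2q-1$.
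\end{thm}

\begin{thm}\label{t:go}{\rm\cite{Go}, \cite[Proposition~4.4.8,
Theorem~5.3.2]{BCN}}
Let $m$ be the multiplicity of an eigenvalue of $\Gamma$ other than
$\pm k$. Then $m\ge3$ and $D\le3m-4$.
\end{thm}

We write $W_t$ for the position of the walk at time $t$, and $T_i$ for the
first time at which it lies in $\Gamma_i(x)$. Time is continuous unless we
say otherwise. All vertices of one subconstituent have the same number of
neighbors in any given subconstituent. By induction on the number of steps
it follows that, given the successive distances from $x$, the walk is
uniformly distributed on its current subconstituent. In particular
$W_{T_i}$ is uniform on $\Gamma_i(x)$.

\section{Pseudo primitive idempotents}\label{s3}

Lemmas~\ref{l:hit} and \ref{l:sep} below are classical in the language of
birth and death chains; see \cite{KM} and \cite{DSC}. We include proofs
because both follow quickly from the next definition.

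\begin{defn}\cite{TW}
Let $\theta\in\mathbb C$. A {\it pseudo primitive idempotent} for $\theta$
is a nonzero $Y\in\mathbf M$ such that $(A-\theta I)Y\in\mathbb CA_D$.
\end{defn}

\noindent
Put $Y(\theta)=\sum_{i=0}^Du_i(\theta)A_i$. By (\ref{e:rec}),
\begin{equation}\label{e:ppi}
(\theta I-A)Y(\theta)=\chi(\theta)A_D,\qquad
\chi=(\theta-a_D)u_D-c_Du_{D-1}.
\end{equation}
So $Y(\theta)$ is a pseudo primitive idempotent for $\theta$, as in
\cite[Section~6]{TW}. The polynomial $\chi$ has degree $D+1$, and by
(\ref{e:biggs}) its zeros are $\theta_0,\ldots,\theta_D$. Column $x$ of
$Y(\theta)$ satisfies the eigenvalue equation at every vertex of $B_{D-1}$.

\begin{lem}\label{l:zeros}
The following hold for $1\le i\le r$.
\begin{enumerate}
\item[(i)] If $\phi\in\mathbb R^X$ is supported on $B_{r-1}$, then
$\langle\phi,(I-P)\phi\rangle\ge\frac\lambda2\|\phi\|^2$.
\item[(ii)] There are real numbers
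$\frac\lambda2\le\mu_{i1}\le\cdots\le\mu_{ii}$ such that
\[
u_i\bigl(k(1-\zeta)\bigr)=\prod_{l=1}^i\Bigl(1-\frac{\zeta}{\mu_{il}}\Bigr),
\qquad\quad\sum_{l=1}^i\frac1{\mu_{il}}=\tau_i .
\]
\item[(iii)] $\tau\le3\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The left side is at least
$\lambda\bigl(\|\phi\|^2-n^{-1}(\sum_y\phi(y))^2\bigr)$. Now use the
Cauchy-Schwarz inequality and $n_{r-1}\le n/2$.

(ii) Let $\xi$ be a zero of $u_i$. Column $x$ of $Y(\xi)$ vanishes on
$\Gamma_i(x)$. Its restriction to $B_{i-1}$ is therefore an eigenvector,
with eigenvalue $\xi$, for the subgraph induced on $B_{i-1}$. So $\xi$ is
real, and $1-\xi/k\ge\lambda/2$ by (i). Since $u_i(k)=1$ we get the product
formula. By (\ref{e:sum}) we have
$u_i(k(1-\zeta))=1-\tau_i\zeta+O(\zeta^2)$, which gives the sum.

(iii) The tridiagonal matrix with rows $(c_i,a_i,b_i)$ has eigenvalues
$\theta_0,\ldots,\theta_D$, and is diagonally similar to a symmetric
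matrix. The zeros of $u_r$ are the eigenvalues of its leading $r\times r$
submatrix. By interlacing, $\mu_{rl}\ge\lambda_{l-1}$ for $2\le l\le r$.
Hence $\tau\le2/\lambda+\sigma\le3\sigma$.
\end{proof}

\begin{lem}\label{l:hit}
For $0\le i\le r$ we have $\Ex T_i=\tau_i$ and $\Var T_i\le2\tau/\lambda$,
in both continuous and discrete time.
\end{lem}
\begin{proof}
Let $\zeta>0$, and let $\phi$ be column $x$ of $Y(k(1+\zeta))$. Then
$(P-I)\phi=\zeta\phi$ on $B_{D-1}$. So $e^{-\zeta t}\phi(W_t)$, stopped at
$T_i$, is a bounded martingale, and
\[
\Ex e^{-\zeta T_i}=\frac1{u_i(k(1+\zeta))}
=\prod_{l=1}^i\frac{\mu_{il}}{\mu_{il}+\zeta}.
\]
Thus $T_i$ is distributed as a sum of independent exponential variables
with rates $\mu_{il}$. It has mean $\tau_i$ and variance
$\sum_l\mu_{il}^{-2}\le2\tau_i/\lambda$. The continuous-time walk is the
discrete-time walk run with independent holding times of mean $1$. So the
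discrete hitting time is a conditional expectation of the continuous one.
It has the same mean and no larger variance.
\end{proof}

\begin{lem}\label{l:sep}
We have $s(t)=\Prob(\Theta>t)$, where $\Theta$ is a sum of independent
exponential variables with rates $\lambda_1,\ldots,\lambda_D$. Moreover
$\Ex\Theta=\sigma$ and $\Var\Theta\le\sigma/\lambda$.
\end{lem}
\begin{proof}
Write $H_t=\sum_ip_i(t)A_i$. The differences $e_i=p_i-p_{i+1}$ are
nonnegative at $t=0$, and satisfy
\[
k\,e_i'=c_ie_{i-1}-(b_i+c_{i+1})e_i+b_{i+1}e_{i+1}\qquad(0\le i<D),
\]
where $c_0=b_D=0$. The off-diagonal coefficients are nonnegative, so the
$e_i$ remain nonnegative. Hence $s(t)=1-np_D(t)$.

Let $\zeta>0$ and $\theta=k(1+\zeta)$. By (\ref{e:ppi}),
\[
\int_0^\infty e^{-\zeta t}H_tA_D\,dt=k(\theta I-A)^{-1}A_D
=\frac{k}{\chi(\theta)}\,Y(\theta).
\]
Compare diagonal entries. The Laplace transform of $np_D$ is then seen to
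be a constant multiple of $1/\chi(\theta)$. Since $np_D(t)\to1$, it equals
$\zeta^{-1}\prod_{j=1}^D\lambda_j/(\lambda_j+\zeta)$. This is the Laplace
transform of $\Prob(\Theta\le t)$. Finally
$\Ex\Theta=\sum_{j\ge1}\lambda_j^{-1}$ and
$\Var\Theta=\sum_{j\ge1}\lambda_j^{-2}$.
\end{proof}

\section{The local eigenvalues}\label{s4}

In this section and in Section~\ref{s6} we abbreviate $u_i=u_i(\theta_1)$
and $g_i=u_i-u_{i+1}$. By (\ref{e:sum}) and (\ref{e:dec}),
\begin{equation}\label{e:g}
g_0=\lambda,\qquad g_1=\frac{\lambda(1+\theta_1)}{b_1},\qquad
0<g_i\le\lambda\delta_i\quad(0\le i<D).
\end{equation}
By (\ref{e:biggs}) the matrix $Y(\theta_1)$ is the Gram matrix of real unit
vectors $\bar y$ $(y\in X)$. These satisfy
\[
\langle\bar y,\bar z\rangle=u_{\partial(y,z)},\qquad
\sum_{z\in\Gamma_1(y)}\bar z=\theta_1\bar y,\qquad
\Ex\,\overline{W_t}=e^{-\lambda t}\bar x .
\]
Define
\[
f(y)=\langle\bar x,\bar y\rangle,\qquad
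\gamma(y)=\frac1k\sum_{z\in\Gamma_1(y)}\bigl(f(z)-f(y)\bigr)^2,
\]
and put $V(t)=\Var f(W_t)$ and $v=\sup_{t\ge0}V(t)$. We have
$(P-I)f=-\lambda f$ and $(P-I)f^2=\gamma-2\lambda f^2$. Therefore
\begin{equation}\label{e:V}
V(0)=0,\qquad V'(t)=-2\lambda V(t)+\Ex\gamma(W_t).
\end{equation}

The next lemma reduces Theorem~\ref{t3} to a bound on $v$. It is a variant
of Wilson's method \cite{Wi}, in which the variance of an eigenfunction
gives a lower bound on the mixing time.

\begin{lem}\label{l:wilson}
We have $15\,v\,e^{2\lambda\tau}\ge1$.
\end{lem}
\begin{proof}
Letting $t\to\infty$ we find $v\ge n^{-1}\sum_ik_iu_i^2>0$. By
(\ref{e:dec}) and $n_r>n/2$ this gives $u_r\le\sqrt{2v}$. We may assume
$9v<1$. Define $t_*>0$ by $e^{-\lambda t_*}=3\sqrt v$, and let $t\le t_*$.

On the event $T_r\le t$, the conditional mean of $f(W_t)$, given the walk up
to time $T_r$, is
\[
e^{-\lambda(t-T_r)}u_r\le\sqrt{2v}\le\tfrac12e^{-\lambda t}.
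\]
The unconditional mean is $e^{-\lambda t}$. So by Jensen's inequality,
$v\ge\frac14e^{-2\lambda t}\,\Prob(T_r\le t)$. By Lemma~\ref{l:hit},
\[
\lambda\tau\ge\lambda\int_0^{t_*}\Prob(T_r>t)\,dt
\ge\lambda t_*-2ve^{2\lambda t_*}=\lambda t_*-\frac29 .
\]
Hence $e^{2\lambda\tau}\ge e^{-4/9}/(9v)\ge1/(15v)$.
\end{proof}

Let $y\in X$. The graph induced on $\Gamma_1(y)$ is regular of valency
$a_1$. Its eigenvalues on the orthogonal complement of the all ones vector
are called the {\it local eigenvalues} at $y$. As in \cite{TW} we write
$\widetilde\theta_1=-1-b_1/(1+\theta_1)$. The following computation is the
one in \cite{Te86} and \cite[Section~8]{TW}.

\begin{lem}\label{l:local}
The Gram matrix $G$ of the vectors $\bar z-\bar y$ $(z\in\Gamma_1(y))$ has
eigenvalue $k\lambda^2$ on the all ones vector. Its remaining eigenvalues
are
\[
g_0+(1+\eta)g_1=g_1(\eta-\widetilde\theta_1),
\]
where $\eta$ runs over the local eigenvalues at $y$.
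\end{lem}
\begin{proof}
The vectors sum to $-k\lambda\bar y$, and
$\langle\bar z-\bar y,\bar y\rangle=-\lambda$. So every row of $G$ has sum
$k\lambda^2$. Let $\Delta$ be the adjacency matrix of $\Gamma_1(y)$ and $J$
the all ones matrix. Then $G=(g_0+g_1)I+g_1\Delta+(g_0-g_1)J$. Now use
(\ref{e:g}).
\end{proof}

\begin{prop}\label{p:quad}
If $\Gamma$ contains an induced quadrangle, then $v\le\lambda\tau/D$.
\end{prop}
\begin{proof}
For an induced quadrangle $y_1y_2y_3y_4$ we have
$\|\bar y_1-\bar y_2+\bar y_3-\bar y_4\|^2=4(g_0-g_1)$, so $g_1\le g_0$. By
(\ref{e:g}) this means $\theta_1\le b_1-1$, that is, $a_1+2\le k\lambda$.
Every local eigenvalue $\eta$ is at most $a_1$, so
\[
g_0+(1+\eta)g_1\le(a_1+2)\lambda\le k\lambda^2 .
\]
Thus the largest eigenvalue of $G$ is $k\lambda^2$. Since $\bar x$ is a unit
vector,
\[
k\gamma(y)=\sum_{z\in\Gamma_1(y)}\langle\bar x,\bar z-\bar y\rangle^2
\le k\lambda^2\qquad(y\in X).
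\]
Now (\ref{e:V}) gives $v\le\lambda/2$, and (\ref{e:tau}) gives the result.
\end{proof}

\section{The growth of the subconstituents}\label{s5}

Without a quadrangle we need another way to distinguish $\Gamma$ from a
polygon. We use the fact that the first $D/6$ subconstituents grow
geometrically. Growth estimates of this kind underlie Pyber's diameter bound
\cite{Py}. We derive the version we need from Theorem~\ref{t:iv} and two
inequalities of Koolen, whose short proofs we include.

\begin{lem}\label{l:koolen}{\rm\cite{Ko}}
The following hold.
\begin{enumerate}
\item[(i)] If $1\le j<i\le D$ and $c_i>c_{i-1}$, then $c_i\ge c_j+c_{i-j}$.
\item[(ii)] If $i,j\ge1$, $i+j\le D$ and $b_i>b_{i+1}$, then
$b_i\ge b_{i+j}+c_j$.
\end{enumerate}
\end{lem}
\begin{proof}
In a regular bipartite graph of positive degree, an independent set contains
at most half of the vertices. Pick $y,z\in X$ at distance $i$.

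(i) Form a bipartite graph whose parts are copies of
$\Gamma_1(y)\cap\Gamma_{i-1}(z)$ and $\Gamma_1(z)\cap\Gamma_{i-1}(y)$,
joining two vertices unless their distance is $i-2$. It has $2c_i$ vertices
and is regular of degree $c_i-c_{i-1}$. Pick
$w\in\Gamma_j(y)\cap\Gamma_{i-j}(z)$. The $c_j$ neighbors of $y$ closer to
$w$ and the $c_{i-j}$ neighbors of $z$ closer to $w$ form an independent set.

(ii) Take copies of $\Gamma_1(y)\cap\Gamma_{i+1}(z)$ and
$\Gamma_1(z)\cap\Gamma_{i+1}(y)$, joining two vertices unless their distance
is $i+2$. This graph has $2b_i$ vertices and is regular of degree
$b_i-b_{i+1}$. Pick $w\in\Gamma_{i+j}(y)\cap\Gamma_j(z)$. The $b_{i+j}$
neighbors of $y$ farther from $w$ and the $c_j$ neighbors of $z$ closer to
$w$ form an independent set.
\end{proof}

\begin{lem}\label{l:growth}
For $0\le p\le D/6$ we have $b_p\ge2c_p$ and $n_p\le2k_p$.
\end{lem}
\begin{proof}
Suppose $1\le p\le D/6$ and $b_p<2c_p$. By (\ref{e:basic}),
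\begin{align*}
c_i&\le b_p<2c_p\le c_p+c_{i-p}&&(2p\le i\le5p),\\
b_i&\le b_p<2c_p\le b_{i+p}+c_p&&(p\le i\le4p).
\end{align*}
By Lemma~\ref{l:koolen}, the triple $(c_i,a_i,b_i)$ is constant for
$2p-1\le i\le4p+1$. Let $q$ be the least index at which this triple occurs,
so that $1\le q\le2p-1$. Since $4p+1>2q-1$, Theorem~\ref{t:iv} forces $q=1$.
Then $c_2=c_p=1$ and $b_1=b_p<2$, so $b_1=1$. As $c_2=1$, the graph on
$\Gamma_1(x)$ is a disjoint union of cliques of size $a_1+1=k-1$. So $k-1$
divides $k$, contrary to $k\ge3$.

This proves the first assertion. It gives $k_i/k_{i-1}=b_{i-1}/c_i\ge2$ for
$1\le i\le p$, and the second assertion follows.
\end{proof}

\section{The proof of Theorem~\ref{t3}}\label{s6}

We bound $V(t)$ in two stages. For short times the walk stays in the region
covered by Lemma~\ref{l:growth}, and we estimate directly. We then pass to
all times by restarting the walk. The second stage needs no information
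about the intersection numbers beyond distance $D/6$. Throughout this section
we write
\[
K=\lambda\tau,\qquad t_0=\frac1{72\lambda},\qquad\alpha=\frac{19K}{D}.
\]

\begin{lem}\label{l:short}
We have $V(t)\le\alpha$ for $0\le t\le t_0$.
\end{lem}
\begin{proof}
Put $R=\lfloor D/6\rfloor$, and let $y\in\Gamma_i(x)$ with $i\le R$. By
(\ref{e:g}) and the monotonicity of the $\delta_i$, we have
$|f(z)-f(y)|\le\lambda\delta_i$ for each neighbor $z$ of $y$. The difference
is zero for $a_i$ of these neighbors. Lemma~\ref{l:growth} gives
$c_i\le b_i/2$ and $b_i\delta_i\le2k$. With (\ref{e:tau}) we obtain
\begin{equation}\label{e:in}
\gamma(y)\le\frac{b_i+c_i}{k}\,\lambda^2\delta_i^2\le3\lambda^2\delta_i
\le\frac{9\lambda K}{D}\qquad(y\in B_R).
\end{equation}
Adjacent vertices $y,z$ satisfy $\|\bar y-\bar z\|^2=2\lambda$, so also
\begin{equation}\label{e:out}
\gamma(y)\le2\lambda\qquad(y\in X).
\end{equation}

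A geodesic of length $D$ can be cut into at most six pieces of length at most
$R+1$. Apply the triangle inequality to the vectors $\bar y$. By
(\ref{e:dec}) we get $1<\sqrt{1-u_D}\le6\sqrt{1-u_{R+1}}$, so
$u_{R+1}\le1-\frac1{36}$.

Let $T=T_{R+1}$, and put
\[
M_t=f(W_t)-1+\lambda\int_0^tf(W_{t'})\,dt' .
\]
Both $M_t$ and $M_t^2-\int_0^t\gamma(W_{t'})\,dt'$ are martingales starting at
$0$. By optional stopping and (\ref{e:in}),
\[
\Ex M_{\min(t_0,T)}^2\le t_0\cdot\frac{9\lambda K}{D}=\frac{K}{8D}.
\]
If $T\le t_0$, then $M_T\le-\frac1{36}+\lambda t_0=-\frac1{72}$. Hence
$\Prob(T\le t_0)\le648K/D$. By (\ref{e:in}) and (\ref{e:out}) we get
$\Ex\gamma(W_t)\le1305\lambda K/D$ for $t\le t_0$. Now (\ref{e:V}) gives
$V(t)\le1305K/(72D)\le\alpha$.
\end{proof}

For $y\in X$ let $\Sigma_t(y)$ be the covariance matrix of the random vector
$\overline{W_t}$, for the walk started at $y$. Its derivative at $t=0$ has
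the same nonzero eigenvalues as $G/k$. So $\Sigma_t(y)$ is a version at time
$t$ of the matrix in Lemma~\ref{l:local}. We cannot compute its eigenvalues,
but we can compute the sum of their squares.

\begin{lem}\label{l:cov}
The Frobenius norm $S(t)$ of $\Sigma_t(y)$ is independent of $y$. For
$t,t'\ge0$ the following hold.
\begin{enumerate}
\item[(i)] $V(2t)=S(t)^2+2e^{-2\lambda t}V(t)$.
\item[(ii)] $S(t+t')\le e^{-2\lambda t'}S(t)+S(t')$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $W,W'$ be independent walks started at $y$. The probability that
$\partial(W_t,W'_t)=i$ is the $yy$ entry of $H_tA_iH_t=H_{2t}A_i$. This
matrix has constant diagonal. So
$\langle\overline{W_t},\overline{W'_t}\rangle$ has the same distribution as
the value of $f$ at time $2t$ on a walk started at $x$. Its second moment is
therefore $V(2t)+e^{-4\lambda t}$.

By independence, this second moment is also the squared Frobenius norm of
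\[
\Ex\bigl[\overline{W_t}\,\overline{W_t}^{\top}\bigr]
=\Sigma_t(y)+e^{-2\lambda t}\,\bar y\bar y^{\top}.
\]
The law of $\partial(y,W_t)$ does not depend on $y$, so
$\bar y^{\top}\Sigma_t(y)\bar y=V(t)$. The squared norm therefore equals
$\|\Sigma_t(y)\|^2+2e^{-2\lambda t}V(t)+e^{-4\lambda t}$. This proves (i), and
shows that $\|\Sigma_t(y)\|$ is independent of $y$.

(ii) Given $W_t$, the vector $\overline{W_{t+t'}}$ has mean
$e^{-\lambda t'}\overline{W_t}$ and covariance $\Sigma_{t'}(W_t)$. Hence
\[
\Sigma_{t+t'}(y)=e^{-2\lambda t'}\Sigma_t(y)+\Ex\,\Sigma_{t'}(W_t).
\]
Take norms and apply the triangle inequality.
\end{proof}

\begin{prop}\label{p:all}
We have $v\le1.3\cdot10^7\,K/D$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:short} and Lemma~\ref{l:cov}(i), $S(t)\le\sqrt\alpha$ for
$t\le t_0/2$. Since $e^{-\lambda t_0}\le\frac{72}{73}$, Lemma~\ref{l:cov}(ii)
gives
\[
S(t+t_0/2)\le\tfrac{72}{73}S(t)+\sqrt\alpha\qquad(t\ge0).
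\]
By induction $S(t)\le73\sqrt\alpha$ for all $t$. Put $\beta=73^2\alpha$. By
Lemma~\ref{l:cov}(i),
\begin{equation}\label{e:double}
V(2t)\le\beta+2e^{-2\lambda t}V(t)\qquad(t\ge0).
\end{equation}
In particular $V(2t)+\beta\le2(V(t)+\beta)$. So for $t\le2^7t_0$ we have
$V(t)\le v_0$, where $v_0=2^7(\alpha+\beta)$.

For $t\ge2^6t_0$ we have $2e^{-2\lambda t}\le2e^{-16/9}<\frac12$. For such
$t$, (\ref{e:double}) shows that $V(t)\le v_0$ implies $V(2t)\le v_0$. Hence
\[
v\le v_0=128\cdot5330\cdot19\,K/D\le1.3\cdot10^7\,K/D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Combine Lemma~\ref{l:wilson} with Proposition~\ref{p:all}. If $\Gamma$ contains
an induced quadrangle, use Proposition~\ref{p:quad} instead.
\end{proof}

\section{The proof of Theorem~\ref{t2}}\label{s7}

In discrete time, eigenvalues near $-k$ matter as much as those near $k$.
Define
\[
\lambda_*=\min\{1-|\theta_j|/k\ \mid\ \theta_j\ne\pm k\},
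\]
and note that $0<\lambda_*\le\min\{\lambda,1\}$. To bound $\lambda_*$ we
compare the primitive idempotent for a negative eigenvalue $-\theta$ with the
pseudo primitive idempotent for $\theta$.

\begin{prop}\label{p:neg}
We have
$\lambda_*\tau\ge\frac14\min\bigl\{\lambda\tau,\ \log\frac{D+4}{6}\bigr\}$.
\end{prop}
\begin{proof}
We may assume $\lambda_*<\lambda/4$. Then $\theta=k(1-\lambda_*)$ lies strictly
between $\theta_1$ and $k$, so it is not an eigenvalue. Hence $-\theta$ is an
eigenvalue; let $m$ be its multiplicity. Put $\rho_i=u_i(\theta)$ and
$\rho'_i=(-1)^iu_i(-\theta)$.

In Lemma~\ref{l:zeros}(ii) we have $\lambda_*/\mu_{il}\le\frac12$. Since
$1-\xi\ge e^{-2\xi}$ for $0\le\xi\le\frac12$, we get
\[
\rho_i\ge e^{-2\lambda_*\tau}\qquad(0\le i\le r).
\]
By (\ref{e:rec}),
\[
b_i\rho_{i+1}=(\theta-a_i)\rho_i-c_i\rho_{i-1},\qquad
b_i\rho'_{i+1}=(\theta+a_i)\rho'_i-c_i\rho'_{i-1}.
\]
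The two sequences agree at $i=0,1$. By induction
$\rho'_{i+1}/\rho'_i\ge\rho_{i+1}/\rho_i>0$ for $i<r$, so $\rho'_i\ge\rho_i$ for
$i\le r$. By (\ref{e:biggs}),
\[
\frac nm\ge\sum_{i=0}^rk_i(\rho'_i)^2\ge\frac n2\,e^{-4\lambda_*\tau}.
\]
Theorem~\ref{t:go} now gives $e^{4\lambda_*\tau}\ge m/2\ge(D+4)/6$.
\end{proof}

The next proposition locates the mixing time at the hitting time of the
median distance. This idea is from \cite{DLP}, and the use of a maximal
function is from \cite{BHP}. Those papers assume laziness in discrete time,
so we give a proof which covers both of our walks.

\begin{prop}\label{p:window}
For $0<\varepsilon<1$ there is a constant $C'_\varepsilon$, depending only on
$\varepsilon$, such that $t_{\rm tv}(\varepsilon)$ and
$t_{\rm disc}(\varepsilon)$ differ from $\tau$ by at most
$C'_\varepsilon\bigl(\sqrt{\tau/\lambda}+1/\lambda_*\bigr)$.
\end{prop}
\begin{proof}
Choose $\kappa>0$ with $2\kappa\le\varepsilon<1-3\kappa$, and put
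$\omega=\sqrt{2\tau/(\kappa\lambda)}$. By Lemma~\ref{l:hit} and Chebyshev's
inequality, both walks satisfy
\begin{equation}\label{e:cheb}
\Prob(|T_i-\tau_i|\ge\omega)\le\kappa\qquad(0\le i\le r).
\end{equation}

We first prove the lower bound. Let $q$ be the least index with
$n_q>\kappa n$, so that $q\le r$. Define $h(y)=\tau-\tau_{\partial(x,y)}$ on
$B_r$, and $h=0$ elsewhere. Then $h$ is supported on $B_{r-1}$, and
$(I-P)h=1$ there by (\ref{e:delta}). By Lemma~\ref{l:zeros}(i),
\[
\frac\lambda2\|h\|^2\le\sum_yh(y)\le\sqrt{n/2}\;\|h\|,
\]
so $\|h\|\le\sqrt{2n}/\lambda$. Since $h\ge\tau-\tau_q$ on $B_q$, we get
$\tau-\tau_q\le\sqrt{2/\kappa}/\lambda$.

Let $0\le t\le\tau_q-\omega$. By (\ref{e:cheb}) the walk lies in $B_{q-1}$ at
time $t$ with probability at least $1-\kappa$. This set has equilibrium measure
at most $2\kappa$, even in the bipartite discrete case. So the distance from
equilibrium is at least $1-3\kappa>\varepsilon$. Both mixing times are
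therefore at least $\tau-\omega-\sqrt{2/\kappa}/\lambda$.

For the upper bound, write $Q_t$ for $H_t$ or $P^t$ as appropriate. Let
$U\subseteq X$, and let $\phi$ be the characteristic function of $U$ minus its
mean. In the bipartite discrete case, subtract instead the mean on each color
class. Then $|\phi|\le1$, and $(Q_t\phi)(x)$ is the difference between
$\Prob(W_t\in U)$ and the equilibrium measure of $U$. Put
\[
\ell=\bigl\lceil\lambda_*^{-1}(2+\log\kappa^{-1})\bigr\rceil,\qquad
\phi^*(y)=\sup_{t\ge\ell}|(Q_t\phi)(y)| .
\]
We claim that
\begin{equation}\label{e:max}
\|\phi^*\|\le2e^{-\lambda_*\ell}\sqrt n .
\end{equation}

In continuous time, $\phi^*\le\int_\ell^\infty|(I-P)H_t\phi|\,dt$ pointwise. For
$t\ge\ell$ the function $\xi e^{-\xi t}$ decreases on $[\lambda_*,\infty)$, so
the integrand has norm at most $\lambda_*e^{-\lambda_*t}\sqrt n$. Integrating
gives (\ref{e:max}).

In discrete time, $\phi^*\le\sum_{t\ge\ell}|(I-P^2)P^t\phi|$ pointwise. Put
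$\nu=1-\lambda_*$. For $t\ge\ell$ we have $\nu^2\le t/(t+2)$, so
$(1-\xi^2)\xi^t$ increases on $[0,\nu]$. The summand therefore has norm at most
$(1-\nu^2)\nu^t\sqrt n$. Summing gives (\ref{e:max}).

Now let $t\ge\tau+\omega+\ell$ and $0\le i\le r$. Apply the strong Markov
property at $T_i$. By (\ref{e:cheb}), and since $W_{T_i}$ is uniform on
$\Gamma_i(x)$,
\[
|(Q_t\phi)(x)|\le\Prob(T_i>t-\ell)+\Ex\phi^*(W_{T_i})
\le\kappa+\frac1{k_i}\sum_{y\in\Gamma_i(x)}\phi^*(y).
\]
Average over $i$ with weights $k_i/n_r$, and use the Cauchy-Schwarz inequality
and (\ref{e:max}). This gives
\[
|(Q_t\phi)(x)|\le\kappa+\frac{\|\phi^*\|}{\sqrt{n_r}}
\le\kappa+2\sqrt2\,e^{-\lambda_*\ell}\le2\kappa\le\varepsilon .
\]
As $U$ was arbitrary, both mixing times are at most $\tau+\omega+\ell+1$. The
result follows since $\lambda_*\le\min\{\lambda,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Theorem~\ref{t3}, the product $\lambda\tau$ is bounded below by a positive
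absolute constant, and also by $\frac13\log(D/C)$. By this and
Proposition~\ref{p:neg}, there is an absolute constant $c>0$ such that
\[
\lambda\tau\ge\lambda_*\tau\ge c\log D .
\]
The assertions about $t_{\rm tv}$ and $t_{\rm disc}$ follow on dividing the bound
in Proposition~\ref{p:window} by $\tau$. By Lemma~\ref{l:sep} and Chebyshev's
inequality,
\[
\Bigl|\frac{t_{\rm sep}(\varepsilon)}{\sigma}-1\Bigr|
\le\frac1{\sqrt{\lambda\sigma\min\{\varepsilon,1-\varepsilon\}}} .
\]
Finally $\lambda\sigma\ge\frac c3\log D$ by Lemma~\ref{l:zeros}(iii).
\end{proof}

\section{The proof of Theorem~\ref{t1}}\label{s8}

\begin{proof}
((i) $\Longrightarrow$ (ii), (iii)) This is immediate from Theorem~\ref{t2}, as
is the assertion about the discrete-time walk.

\medskip\noindent
((ii) or (iii) $\Longrightarrow$ (i)) The function $f$ of Section~\ref{s4} has
sum $0$ and satisfies $|f|\le1$. Hence
\[
e^{-\lambda t}=\sum_y\Bigl(H_t(x,y)-\frac1n\Bigr)f(y)\le2d(t).
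\]
Also $d(t)=\sum_y\max\{0,\,1/n-H_t(x,y)\}\le s(t)$. By Lemma~\ref{l:sep} and
Markov's inequality, $s(t)\le\sigma/t\le D/(\lambda t)$. So both $t_{\rm tv}$ and
$t_{\rm sep}$ satisfy
\[
t(1/2)\le\frac{2D}{\lambda},\qquad\quad
t(\varepsilon)\ge\frac1\lambda\log\frac1{2\varepsilon}.
\]
Suppose (i) fails, so that $D\le D_0$ along a subsequence. Take
$\varepsilon=\frac12e^{-4D_0}$. Then $t(\varepsilon)/t(1/2)\ge2$ along this
subsequence, so (ii) and (iii) both fail.
\end{proof}

\end{document}
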